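\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\II}{{\rm II}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\la}{\lambda}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{An explicit classification of secant defective fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all secant defective projective fourfolds, with arbitrary singularities, by an explicit list of necessary and sufficient conditions. The list contains fourfolds missing from the one of Chiantini, Ciliberto and Russo, and gives examples for the case whose existence they left open. We also determine the smooth defective fourfolds.
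\end{abstract}

\maketitle

\section*{Introduction}

An irreducible, non--degenerate variety $X\subset\p^r$ of dimension $n$ is \emph{defective} if the dimension $s(X)$ of its secant variety $S(X)$ is less than $\min\{r,2n+1\}$. Severi found the defective surfaces and Scorza the defective threefolds (see \cite{ChCi,WDV}). Scorza studied fourfolds in \cite{Sco}. Chiantini, Ciliberto and Russo \cite{CCR} revised his work and arrived at a list of eighteen cases; our references are to the arXiv version of their paper. Some of these cases are described only by the existence of a family of subvarieties. For one of them, case (xvii), they have no example, and this also leaves their classification of smooth fourfolds open.

That list turns out to be incomplete (Example \ref{ex:join}), and case (xvii) does occur (Example \ref{ex:xvii}). We therefore classify defective fourfolds afresh, without using the classification theorems of \cite{CCR}.

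We need some varieties. For $k\geq3$, the \emph{Morin families} are the following three families of pairwise incident $k$--dimensional subspaces of $\C^{k(k+1)/2}$:
\[
S^{k-1}B\subset S^{k-1}\C^3\ \ (\dim B=2),\qquad a\cdot\C^k\subset S^2\C^k,\qquad a\wedge\C^{k+1}\subset\Lambda^2\C^{k+1}.
\]
Let $A=\C^3\subset\C^5$. In $\p(S^2A\oplus S^2A)=\p^{11}$ let $J$ and $J'$ be the fivefolds parameterized by $(a^2,b^2)$ and by $(a^2,ab)$, with $a,b\in A$. Thus $J$ is the join of two Veronese surfaces. In $\p(A\cdot\C^5)=\p^{11}$ let $\Omega$ be the sixfold of products $pw$, with $p\in A$, $w\in\C^5$. Finally put
\[
p=(x,y,z),\quad p'=(x,y),\quad \varphi=(x^3,x^2y,x^2z,y^3),
\]
\[
\psi=(2xz^2,-yz^2,0),\quad \psi'=(2xyz,0,yz^2),
\]
and consider the fourfolds in $\p^9$ parameterized as follows, with $t,u,v\in\C$:
\begin{align*}
Z_0&:\ p^2a\in S^3A\qquad(a\in A),\\
Z_1&:\ (tx^3,ty^3,tz^3,txyz;\ up;\ vp),\\
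Z_2&:\ (p'^2w;\ z\,p'\wedge w;\ z^2w;\ tp)\qquad(w\in\C^2,\ p'^2w\in S^3\C^2),\\
Z_3&:\ (t\varphi;\ up+t\psi;\ vp),\\
Z_4&:\ (t\varphi;\ up+t\psi;\ vp+t\psi'),\\
Z_5&:\ (tx,\,ty+ux^2,\,tz+2vx^2,\,-uy^2;\ vzp;\ (uz+vy)p).
\end{align*}
Below, the centre of a \emph{projection} is arbitrary, possibly empty, and a \emph{section} is an irreducible component of a linear section.

\begin{theorem}\label{thm:main}
A non--degenerate fourfold $X\subset\p^r$ is defective if and only if one of the following holds:
\begin{itemize}
\item[(i)] $X$ lies in a cone with vertex $\p^{w-1}$, $w\geq1$, over a variety $Z\subset\p^{r-w}$ with $S(Z)\neq\p^{r-w}$, where $Z$ is a curve and $w\leq5$, or a surface and $w\leq3$, or $v_2(\p^2)$ and $w\leq 4$, or a threefold and $w=1$, or a projection of $v_2(\p^3)$ or a hyperplane section of $\Seg(2,2)$ and $w\leq2$, or $\Seg(2,2)$ and $w=1$;
\item[(ii)] $X$ is the Segre variety $\Seg(2,2)\subset\p^8$;
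\item[(iii)] $r\geq9$ and $X$ is a projection of $v_2(\p^4)$;
\item[(iv)] $r\geq9$ and $X$ is the join of a curve and $v_2(\p^2)$;
\item[(v)] $r\geq9$ and $X$ is a scroll in $3$--spaces whose rulings either each contain a plane of a fixed Morin family in a $\p^5$, or belong to a Morin family of $3$--spaces in $\p^9$;
\item[(vi)] $r\geq9$ and $X$ is a projection of a hyperplane section of $\Seg(2,3)$, $J$ or $J'$;
\item[(vii)] $r=9$ and $X$ is a section of $\Omega$ by a $\p^9$;
\item[(viii)] $r=9$ and $X$ is one of $Z_0,\dots,Z_5$.
\end{itemize}
If $X$ is smooth and defective, then either $X=\Seg(2,2)$, or $X\subset\p^9$ lies in the cone over $\Seg(2,2)$, or $X$ is an isomorphic projection of one of the following: $v_2(\p^4)$, the blow--up of $\p^4$ at a point or along a line embedded by quadrics, a smooth hyperplane section of $\Seg(2,3)$.
\end{theorem}

The cases are not claimed to be disjoint. The defectivity of $Z_0$ is known \cite{CGG}, and the first four coordinates of $Z_1$ are Faran's cubic map \cite{Far}.

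As in \cite{Sco,CCR}, we divide fourfolds into species according to the dimension of their contact loci. We first remove the vertex of $S(X)$, which accounts for case (i). Then we study the second fundamental form of the dual variety of $S(X)$, which maps each contact locus to a variety of quadrics of small rank.

Sections \ref{sec:not} and \ref{sec:cont} contain the results we quote and the general set--up. Section \ref{sec:low} deals with small secant varieties and \S\ref{sec:scrolls} with scrolls in $3$--spaces and joins. The top species is treated in \S\ref{sec:top}, the second in \S\S\ref{sec:second}, \ref{sec:planes}, and the first in \S\ref{sec:first}. The proof is completed in \S\ref{sec:end}. An Appendix contains the linear algebra we need on quadrics of rank two.

\section{Notation}\label{sec:not}

\subsection{}
We work over $\C$. Varieties are irreducible. We use one letter for a point of $\p(V)$ and a vector representing it. Dimensions of linear systems are vector space dimensions. For a general point $x$ of $X\subset\p(V)$, we write $T_x=T_xX\subset V$ for the affine tangent space, $t_x=t_xX=T_x/\sn x$, and $\II_x:S^2t_x\to V/T_x$ for the second fundamental form. The \emph{Hessian} of $h\in T_x^\perp$ is $h_x=h\circ\II_x$. The Hessians form a system of quadrics $M_x$, whose base locus contains the directions of the lines of $X$ through $x$.

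By Terracini's Lemma, $T_x+T_y$ is the tangent space to $S(X)$ at a general point of a general secant $\sn{x,y}$. We set $f(X)=2n+1-s(X)=\dim(T_x\cap T_y)$.

\subsection{}
We will use the following results.

(A) (Severi, Scorza; \cite{WDV}, \cite[Theorem 1.1]{ChCi}.) Curves are not defective. A defective surface is a cone or $v_2(\p^2)$. A defective threefold is a cone, or lies in a $4$--dimensional cone over a curve or over $v_2(\p^2)$, or is a projection of $v_2(\p^3)$, or a hyperplane section of $\Seg(2,2)$.

(B) (Morin \cite{Mor}; see \cite[Theorem 4]{Sie}.) Take an irreducible family of $k$--dimensional vector spaces, two general members of which meet in dimension $1$, and whose general member is spanned by these intersections. If the family spans a space $U$ with $\dim U\geq2k$, then $\dim U\leq k(k+1)/2$, and in case of equality it is contained in a Morin family. We need $k=3,4$ only.

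(C) (\cite[Theorem 5.10]{WDV}.) An irreducible family of generically prime divisors, with exactly one member through two general points, is a linear net.

(D) (\cite[\S1]{GH}.) The \emph{prolongation} of a system of quadrics is the space of cubics all of whose partial derivatives belong to it. The third fundamental form lies in the prolongation of the second. Hence, if $X$ is non--degenerate and $M_x$ has zero prolongation, then $h\mapsto h_x$ is injective on $T_x^\perp$.

(E) (Landsberg \cite{Lan}.) A non--degenerate fourfold with $M_x=B\cdot B'$ at a general point, where $t_x^*=B\oplus B'$ and $\dim B=\dim B'=2$, is $\Seg(2,2)$.

Note that $B\cdot B'$ has zero prolongation, as one sees by looking at bidegrees.

\section{Secant varieties and contact loci}\label{sec:cont}

\subsection{}\label{ss:prim}
We call a non--degenerate variety $X\subset\p(V)$ \emph{primitive} if $S=S(X)$ is not a cone; in particular $S\neq\p(V)$. Equivalently, the general tangent spaces of $S$ have no common point, that is, the dual variety $S^*$ is non--degenerate.

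Let $X$ be primitive with $f(X)\geq1$. Its general hyperplane section is primitive. Indeed, $f$ drops by one, so the new secant variety is the hyperplane section of $S$. Moreover a general tangent space of $S$, being constant along a line, occurs at a point of the hyperplane.

The general projection $X'$ of $X$ for which $S'=S(X')$ is a hypersurface is primitive too, because $S'^*$ is a general linear section of $S^*$ of positive dimension. The maps $X\to X'$ and $S\to S'$ are finite and birational. So linear spaces through general points of $X'$ or $S'$ lift to linear spaces, and a dominant morphism from a normal variety to the affine cone over $X'$ lifts to the cone over $X$.

\subsection{}
In the rest of this section $X$ is primitive, $f=f(X)\geq1$, and $S$ is a hypersurface. Put $Y=S^*$. For general $x,y\in X$ let $h=h(x,y)\in Y$ be the equation of $H=T_x+T_y$, and put $\Pi=(T_hY)^\perp$. By biduality $\p(\Pi)$ is the contact locus of $H$ with $S$.

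Let $\Gamma_0\ni x$ and $\Gamma_1\ni y$ be the components of the contact locus of $H$ with $X$, and let $\gamma$ be their dimension. Their join is $\p(\Pi)$, which has dimension $2\gamma+1-f$ (see \cite[Proposition 3.9]{CC4}). We speak of the \emph{irreducible case} if $\Gamma_0=\Gamma_1=:\Gamma$, and of the \emph{reducible case} otherwise. The \emph{species} of $X$ is $m=n-\gamma$.

Near $x$, the scheme along which $H$ is tangent to $X$ is a general fibre of $h(\cdot,y)$. So it is smooth and $\ker h_x=t_x\Gamma_0$. The closure $Y_x\subset\p(T_x^\perp)$ of the image of $h(x,\cdot)$ has dimension $m$, and $\dim Y=2m$.

Write $t=t_hY$, so that $H/\Pi=t^*$. Each $p\in\Pi$ is a tangent hyperplane to $Y$ at $h$. Let $q_p\in S^2t^*$ be its Hessian, which we also view as a map $t\to t^*$, and put $L=q(\Pi)$. If $p$ varies with $h$ inside $\Pi$, differentiating $p\perp T_hY$ gives
\begin{equation}\label{eq:move}
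\partial_vp\equiv-q_p(v)\pmod\Pi\qquad(v\in t).
\end{equation}
For $x\in\Gamma_0$ let $K_x$ and $N_x$ be the kernel and the image of $q_x$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] $L$ contains non--degenerate forms, $K_x=t_hY_x$ and $t^*=N_x\oplus N_y$.
\item[(ii)] $T_x$ maps onto $N_x\subset H/\Pi$ with kernel $T_x\Gamma_0\supset T_x\cap T_y$. In particular $\gamma\geq f$. The form induced by $h_x$ on $N_x$ is $q_x(v)\mapsto q_x(v,v)$.
\item[(iii)] $\Gamma_0$ depends on $\dim\sum N_{x'}$ parameters, the sum being over general $x'\in\Gamma_0$. If $N_{x'}$ is constant, then $\Gamma_0$ does not depend on $y$.
\item[(iv)] In the reducible case $K_x\cap K_{x'}\neq0$ for general $x,x'\in\Gamma_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The spaces $\p(\Pi)$ sweep out $S$, so $q_p$ is non--degenerate for general $p$ by \eqref{eq:move}. We may take $p=x+y$. The hyperplane $x$ is tangent to $Y$ along $Y_x$, so $t_hY_x\subset K_x$, and likewise for $y$. This gives (i).

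The image of $T_x$ annihilates $t_hY_x$, so it lies in $N_x$. It equals $N_x$ because $T_x+T_y=H$. The kernel contains $T_x\Gamma_0$ and has the same dimension. Let $I\subset X\times Y$ be the closure of the set of pairs $(x,h)$. Along a curve in $I$ we have $\sn{\dot x,h}=\sn{x,\dot h}=0$, whence $\sn{\ddot x,h}=\sn{x,\ddot h}$. With \eqref{eq:move} this proves (ii).

The normal displacement of $\Gamma_0$ at $x'$ in the direction $v\in t$ is $-q_{x'}(v)$, which gives (iii). If $K_x\cap K_{x'}=0$, then $I\times_YI\to X\times X$ is \'etale at $(x,x',h)$. So $(x,x')$ is a general pair and we are in the irreducible case.
\end{proof}

\begin{lemma}\label{lem:tan}
Let $f=1$, and suppose that we are in the irreducible case and that $\Gamma$ is a conic or a non--developable surface. Then a general $v\in t_x$ is tangent to a contact locus, $\II_x(v,\cdot)$ is injective, and $T_x^\perp\to M_x$ is an isomorphism.
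\end{lemma}

\begin{proof}
The tangent spaces of $\Gamma$ fill $\p(\Pi)$. Thus the pairs $(x,p)$ with $p\in\p(T_x\Gamma)$ dominate $S$, which has dimension $2n$. So they are dense among all pairs with $p\in\p(T_x)$, and $S$ is the tangential variety of $X$. Computing its tangent space gives $\II_x(v,t_x)=H/T_x$. This hyperplane varies with $v$, so $\II_x$ is surjective.
\end{proof}

\section{Small secant varieties}\label{sec:low}

\subsection{}\label{ss:mu}
Keep the above setting and suppose that $m=1$ and $\Gamma$ is irreducible. By (C) the contact loci are the preimages of lines under a dominant map $X\dashrightarrow\p(A)$. So $Y$ is birational to $\p(A^*)$, and $V$ is a linear system on this plane without fixed curves.

A general $p\in A$ is the equation of a line in $\p(A^*)$. Let $V(-jp)$ consist of the members of $V$ divisible by $p^j$. Let $R_j\cong V(-jp)/V(-(j+1)p)$ be the system which their quotients by $p^j$ cut on the line, and let $\mu_j=\dim R_j$. Differentiating a family $p^jg(p)\in V$ with respect to $p$ shows that $A\cdot R_j\subset R_{j-1}$. The fibre of $X$ over $p$ lies in $\Pi$ for every $h$ on the line, so it lies in $V(-2p)$. Since $\dim V=s(X)+2$, we obtain
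\begin{equation}\label{eq:mu}
\mu_{j-1}>\mu_j\ \text{ if }\mu_j>0,\qquad \sum_{j\geq2}\mu_j\geq n-1,\qquad \mu_0+\mu_1\leq s(X)-n+3.
\end{equation}

\subsection{}
The next result can be extracted from \cite[\S\S2, 3]{CCR}. We include a short proof.

\begin{proposition}\label{prop:low}
A primitive variety with $f(X)\geq2$ and $s(X)\leq n+3$ is $\Seg(2,2)$.
\end{proposition}

\begin{proof}
As $\Seg(2,2)$ is smooth and linearly normal, we may assume that $S$ is a hypersurface. Cutting with $f-1$ general hyperplanes gives a primitive variety with $f=1$, of dimension $s(X)-n\leq3$. By (A) it is $v_2(\p^2)$, a projection of $v_2(\p^3)$ or a section of $\Seg(2,2)$, since in the other cases the secant variety is a cone. So $n\geq3$, and $x,y$ lie on an irreducible conic of $X$. By Terracini's Lemma $H$ is tangent to $X$ along it, so we are in the irreducible case.

We have $m\leq n-f\leq2$. If $m=1$, then \eqref{eq:mu} gives $\mu_1\leq2$ and $n\leq2$, which is false. So $m=2$, $\gamma=f$, and $\Gamma$ is a hypersurface of $\p(\Pi)=\p^{n-1}$. By Lemma \ref{lem:Q}(a), $L\subset B\cdot B'$. By (D), $q$ is injective. Since $n=f+2\geq4$, we get $n=4$ and $L=B\cdot B'$. By (E), $Y=\Seg(2,2)$. Hence $S$ is the determinantal cubic, and $X$, which lies in its singular locus, is $\Seg(2,2)$.
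\end{proof}

\begin{corollary}\label{cor:max}
A primitive fourfold with $s(X)=8$ lies in no larger variety with the same secant variety. \qed
\end{corollary}

\section{Scrolls and joins}\label{sec:scrolls}

Let $X\subset\p^r$ be a primitive fourfold with $s(X)=8$, so $r\geq9$. Write $T_x\cap T_y=\sn z$, where $z=z(x,y)$. The map $z(x,\cdot)$ is Scorza's map of \cite{CCR}. Let $U_x\subset T_x$ be the span of its image and $k=\dim U_x$. Consider the condition
\[
(*)\qquad k\leq3,\ \text{ or $X$ is swept out by $3$--spaces.}
\]

\begin{proposition}\label{prop:star}
If $(*)$ holds, then $X$ is as in (iv) or (v) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Let $X$ be swept out by $3$--spaces. The projection from $T_x$ maps $X$ to a threefold spanning $\p^{r-5}$, so the ruling through $y$ meets $T_x$, necessarily at $z$. By symmetry two general rulings meet at $z$ (this step is as in \cite[\S4]{CCR}). If $k=4$, then $\p(U_x)$ is the ruling through $x$, and (B) gives (v).

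Let $k\leq3$ and $U=\sum U_x$. We have $U\neq U_x+U_y$, since otherwise $U$ would lie in the vertex of $S$. This excludes $k\leq2$. By (B), $\dim U=6$ and the $U_x$ belong to a Morin family. The projection of $X$ from $U$ is not a point. So it is a curve, and $T_x\cap U=U_x$.

Let $\Phi$ be a component of a general fibre of the map from the affine cone over $X$ to $V/U$. It is a threefold in a translate of $U$, with tangent spaces $U_x$. If $\Phi$ is linear, we are in case (v). Otherwise its second fundamental form $\beta$ is not zero. It is symmetric, and each map $\beta(u,\cdot):U_x\to U/U_x$ is tangent to the Morin family. We examine the three families.

If $U_x=a\wedge\C^4$, then $\beta(u,u')\wedge u''$ is symmetric in $u,u'$ and skew in $u',u''$, so $\beta=0$.

If $U_x=S^2B$, then $\beta(a^2,b^2)=2b\otimes\theta(a^2)(b)$ for a linear map $\theta:S^2B\to{\rm Hom}(B,A/B)$. Symmetry forces $\theta(a^2)(b)=0$ for independent $a,b$, so again $\beta=0$.

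So $U_x=aA$, and $\beta(ae,ae')=(\partial_{ae}a)e'\in S^2(A/\sn a)$. Symmetry gives $\partial_{ae}a\equiv\mu e$ modulo $a$, with $\mu\neq0$. Thus $a:\Phi\dashrightarrow\p(A)$ is dominant. After rescaling $a$ we have $\mu=1/2$, and then the differential of $c=x-a^2$ takes values in $\sn{a^2}$. If it were not zero, $c$ would describe a curve with a $2$--dimensional family of tangent directions. So $\Phi=\{c+a^2:a\in A\}$ with $c$ constant. As $\Phi$ varies, $c$ describes the cone over a curve, and we are in case (iv).
\end{proof}

Condition $(*)$ holds for $X$ if it holds for a general projection of $X$ to $\p^9$. In \S\S\ref{sec:top}, \ref{sec:second} and \ref{sec:first} we denote this projection by $X$, and the original fourfold by $\widetilde X\subset\p^r$. Thus $f=1$, $m\in\{1,2,3\}$ and $\dim\Pi=9-2m$.

\section{Top species}\label{sec:top}

\subsection{}\label{ss:conic}
We begin with a local computation. Write an analytic germ as the graph of $F_2(u)+F_3(u)+\cdots$, with $F_i$ homogeneous of degree $i$; we use $F_i$ for the polar forms too. Suppose that $F_2(v,\cdot)$ is injective for general $v$, and that for $v$ in an open set the germ contains an arc of a smooth conic tangent to $v$ at the origin. This conic can be parameterized by
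\begin{equation}\label{eq:conic}
(1+c\tau^2,\ \tau v+\tau^2w,\ \tau^2F_2(v)).
\end{equation}
Comparing terms of order $3$ and $4$ in $\tau$ gives
\begin{equation}\label{eq:wc}
2F_2(v,w)=-F_3(v),\qquad cF_2(v)=F_2(w)+3F_3(v,v,w)+F_4(v).
\end{equation}
So $w$ and $c$ are homogeneous rational functions of degree $2$ in $v$. If $w$ is polynomial and $F_2$ vanishes on no divisor, then $c$ is polynomial, and \eqref{eq:conic} parameterizes the germ by quadrics in $\tau v$. This applies in particular to a surface whose second fundamental form is injective, since $w$ then has no poles.

\subsection{}
We now apply this to the top species.

\begin{theorem}\label{thm:top}
If $m=3$, then $(*)$ holds or $\widetilde X$ is a projection of $v_2(\p^4)$.
\end{theorem}

\begin{proof}
By the Trisecant Lemma the plane curve $\Gamma_0\cup\Gamma_1$ is a conic. The Hessian $h_x$ has rank $3$.

In the reducible case, let $\Xi\subset\p(t_x)$ be described by the direction $\xi$ of $\Gamma_0$ as $y$ varies. It lies in the base locus of $M_x$, hence on the cone $h_x=0$, whose vertex is the general point $\xi$ of $\Xi$. If $\Xi$ is a point or a line, then $k\leq3$. Otherwise $\Xi$ is a curve which projects onto a conic from its general point, so it is a twisted cubic. No cubic surface is singular along such a curve, so $M_x$ has zero prolongation. As $\dim M_x\leq3<5$, this contradicts (D).

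In the irreducible case Lemma \ref{lem:tan} shows that \S\ref{ss:conic} applies and that $\dim M_x=5$. So the base locus of $M_x$ contains no surface, and any curve in it is a line or a conic. A line is impossible, because it would pass through the vertex of $h_x$, which is a general point. By \S\ref{ss:prim} it is enough to show that $w$ is polynomial.

Suppose the base locus is finite and $w$ has a pole along a surface $\Delta\subset\p(t_x)$. Let $w_0\neq0$ be its leading coefficient at a general $v\in\Delta$. By \eqref{eq:wc}, $F_2(v,w_0)=0$ and $F_2(w_0)=c_0F_2(v)$ for some $c_0$. So $v,w_0$ are independent and $w_0\pm\sqrt{-c_0}\,v$ are base points. Since $v$ does not lie on a line joining two base points, $c_0=0$. Then $w_0$ is a fixed base point, and $F_2(w_0,\cdot)$ vanishes on $\Delta$, so it has rank at most $1$. It follows that a Hessian singular at a general point is singular at $w_0$ too. This contradicts ${\rm rk}\,h_x=3$.

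Suppose the base locus contains a smooth conic. In suitable coordinates $v=(v_0,v')$ we have $F_2=(v_0^2,\,v_0v',\,Q(v'))$. Write $F_3=(G_0,G',G_Q)$ and $w=(w_0,w')$ accordingly. Then
\[
2v_0w_0=-G_0,\qquad v_0w'+w_0v'=-G',\qquad 2Q(v',w')=-G_Q.
\]
The base conic persists at nearby points. Differentiating this condition gives $F_3(v,v,t_x)\subset F_2(v,t_x)$ for $v$ on the conic. So, at a point $v'$ of the cone $Q=0$, the differential of $g(v')=G'(0,v')$ has image in $\sn{v'}$. By Euler's formula $g(v')=\phi(v')v'$ on the cone, and differentiating along the cone gives $\phi=0$. Thus $g=Q\cdot\ell$ with $\ell$ linear, and $\ell(v')\in\sn{v'}$ on the cone. Hence $g=aQ(v')v'$ with $a\in\C$.

Applying $Q(v',\cdot)$ to the middle equation gives $w_0Q(v')=v_0G_Q/2-Q(v',G')$. Together with the first equation, this shows that $w_0$ is polynomial and $w_0\equiv-aQ(v')$ modulo $v_0$. So $v_0$ divides $G'+w_0v'$, and $w'$ is polynomial.
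\end{proof}

\section{Second species}\label{sec:second}

\subsection{}
Here $m=2$. So $\dim\Pi=5$, the $\Gamma_i$ are surfaces, and $q_x$, $h_x$ have rank $2$.

\begin{lemma}\label{lem:cone}
Suppose that $k>3$ and that $\Gamma_0$ is a cone with vertex a point $c$ such that $K_x\subset\ker q_c$. Then either the line $\sn{x,c}$ does not depend on $y$, or the lines $\p(t_x\Gamma_0)$ are the tangents to a non--linear plane curve, whose plane $\p(D_x)$ is a component of $h_x=0$.
\end{lemma}

\begin{proof}
Let $h$ move in $Y_x$. By \eqref{eq:move} the derivative of $c$ lies in $T_x\cap\Pi=T_x\Gamma_0$. So, if the direction of $\sn{x,c}$ moves, it describes a curve with tangent lines $\p(t_x\Gamma_0)$. This curve is not a line, because $z\in T_x\Gamma_0$ and $k>3$. It lies in the base locus of $M_x$, hence in one of the two planes of $h_x=0$.
\end{proof}

\begin{theorem}\label{thm:red}
In the reducible case $(*)$ holds.
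\end{theorem}

\begin{proof}
Assume that $(*)$ fails. Let $\Pi_i\subset\Pi$ be the span of $\Gamma_i$, so that $\p(\Pi_i)=S(\Gamma_i)$. By Lemma \ref{lem:basic}(iv) all forms in $q(\Pi_0)$ are degenerate, so $\Pi_0\neq\Pi$.

If $\Gamma_0$ is a plane, it moves with $y$, since $k>3$. The directions of the lines of these planes through $x$ then fill a component of $h_x=0$. So $X$ contains a $3$--space through $x$, a contradiction. Hence $\dim\Pi_i=4$, and $\Pi=\sn{x,y}\oplus\Pi_{01}$ with $\Pi_{01}=\Pi_0\cap\Pi_1$.

By Lemma \ref{lem:basic} the spaces $N_x$, $x\in\Gamma_0$, vary and meet pairwise. We claim that the forms of $q(\Pi_0)$ have no common factor $l$. Otherwise those of $q(\Pi_1)$ have a common factor $l'$. Writing $q_x=le$ and $q_y=l'e'$, we get
\[
L\subset\sn{le,\,l'e',\,ll'}\subset\sn{l,e'}\cdot\sn{e,l'},
\]
which contradicts (D).

Suppose the $N_x$ span $t^*$. Then they have a common element $l$, and modulo $l$ the $q_x$ are squares of forms spanning $t^*/\sn l$. So some element of $q(\Pi_0)$ has rank $3$ modulo $l$. This is impossible, since a general element is a sum of two forms $q_x$.

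Hence $q(\Pi_i)\subset S^2E_i$ with $\dim E_i=3$, and $\Gamma_0$ depends on $3$ parameters. By Bertini's theorem the general form of $q(\Pi_0)$ has rank $3$. Put $E=E_0\cap E_1$. Then $\dim E=2$ and $q(\Pi_{01})\subset S^2E$. The discriminant of $q_p$, for $p\in\tau x+\Pi_{01}$, is a non--zero cubic vanishing on the non--planar surface $\Gamma_0$. So it is not divisible by $\tau^2$, that is, $q_x\notin E\cdot E_0$. Thus we can write
\[
q_x=e_0^2+e^2,\qquad q_p=\tau e_0^2+\bar q_p\qquad(e_0\notin E,\ e\in E,\ \bar q_p\in S^2E).
\]
Then $\Gamma_0$ is the irreducible quadric $\det\bar q_p=0$. So $\bar q:\Pi_0\to S^2E$ is onto and $\Gamma_0$ is a cone with vertex $c=\ker\bar q$. Lemma \ref{lem:cone} applies.

There is $p\in T_x\Gamma_0$ with $\bar q_p=ee'$, where $e,e'$ is a basis of $E$. For it $q_p(K_x)=\sn e$. In the second alternative of Lemma \ref{lem:cone}, \eqref{eq:move} would put $e$ in the image of $D_x$. But $e$ is not isotropic for $h_x$, by Lemma \ref{lem:basic}(ii). So the line $R_x=\sn{x,c}$ does not depend on $y$.

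If $c\in\Pi_{01}$, then $\ker q=\sn c$. By symmetry $c$ is the vertex of $\Gamma_1$ too, so $z=c\in R_x$ and $k\leq2$. Hence $c\notin\Pi_{01}$, we may take $q_c=e_0^2$, and $\Gamma_0$, $\Gamma_1$ cut the same smooth conic $C$ on $\p(\Pi_{01})$.

The lines $R_x$ form a $3$--dimensional family with one member through a general point of $X$. A general member has finitely many focal points, and $c$ is one of them. So $c$ depends only on $x$. Therefore $\partial_vc\in\sn c$ for $v\in\sum K_x=\ker e_0$. As $q_c\neq0$, the point $c$ describes a curve.

Thus $X$ is swept out by a $1$--dimensional family of irreducible $3$--dimensional cones $X_c$, each containing a $2$--dimensional family of cones $\Gamma_0$. The base of $X_c$ is a surface with a conic through two general points. By (A) it spans at most a $\p^5$, so the span $P_c\subset V$ of $X_c$ has dimension at most $7$. For general $x\in X_c$ and $y\in X_{c'}$, the conic $C$ lies in $X_c\cap X_{c'}$ and meets $R_x$ away from $c$. So $P_c\cap P_{c'}$ is a hyperplane of $P_c$. Since the $P_c$ do not lie in a space of dimension $8$, this hyperplane is a fixed space $U$ with $\dim U\leq6$. We have $z\in\Pi_{01}=\sn C\subset U$. As $X$ does not project from $U$ to a point, $k\leq\dim(T_x\cap U)\leq3$, a contradiction.
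\end{proof}

\subsection{}
From now on we are in the irreducible case and $(*)$ fails. Types (J) and (R) are defined in Lemma \ref{lem:Q}.

\begin{lemma}\label{lem:types}
The maps $\Pi\to L$ and $T_x^\perp\to M_x$ are isomorphisms. The surfaces $\Gamma\subset\p(L)$ and $Y_x\subset\p(M_x)$ are both of type (J) or both of type (R).
\end{lemma}

\begin{proof}
Suppose $q$ is not injective. By (D) and Lemma \ref{lem:Q}(a), $q(\Gamma)$ is not a hypersurface of $\p(L)$. So $\ker q$ is a point $c$ and $\Gamma$ is a cone with vertex $c=z$. Since $k>3$, the second alternative of Lemma \ref{lem:cone} holds. The bracket $\Lambda^2D_x\to t_x/D_x$ vanishes on the spaces $\Lambda^2t_x\Gamma$, and these span $\Lambda^2D_x$. So $D$ is integrable, and the germs at $x$ of the contact loci lie in one analytic hypersurface. This is impossible, since the contact loci through $x$ fill $X$.

So $q$ is injective and Lemma \ref{lem:Q}(b) applies to $\Gamma$. In particular $\Gamma$ is not developable and Lemma \ref{lem:tan} applies. The restriction of $L$ to $K_x=t_hY_x$ has dimension $2$, so $Y_x$ spans $\p(T_x^\perp)=\p^4$.

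The vertices $\p(t_x\Gamma)$ of the quadrics $h_x$ fill $\p(t_x)$. If they met pairwise, they would have a common point, which would lie in the kernel of every $\II_x(v,\cdot)$. So $M_x$ contains non--degenerate forms, and Lemma \ref{lem:Q}(b) applies to $Y_x$.

A base line of $M_x$ meets $\p(t_x\Gamma)$ and gives an asymptotic direction on $\Gamma$. In the same way a base line of $L$ gives one on $Y_x$. So the two types agree.
\end{proof}

\begin{theorem}\label{thm:J}
In type (J), $\widetilde X$ is a projection of $v_2(\p^4)$ or of a hyperplane section of $J$.
\end{theorem}

\begin{proof}
Locally $t_x=D_1\oplus D_2$, with $\dim D_i=2$ and $\II(D_1,D_2)=0$. The map $\II$ is injective on each $S^2D_i$, and the two images meet in dimension $1$. Let $\widehat D_i\subset T_x$ be the preimage of $D_i$.

\begin{claim}
There are local coordinates $a,b\in\C^2$ adapted to $D_1,D_2$ and a lift of $X$ to $V$ of the form $x=g_1(a)+g_2(b)$.
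\end{claim}

Let $v,v'$ be a frame of $D_2$ and $e$ a section of $\widehat D_1$. Then $\partial_ve\in T_x$. Its class $\theta(v,e)\in T_x/\widehat D_1=D_2$ is a tensor, and $\theta(v,x)=v$. Reducing $[\partial_v,\partial_{v'}]e=\partial_{[v,v']}e$ modulo $T_x$ gives
\[
\II(v,\theta(v',e))-\II(v',\theta(v,e))=\II(u,e),
\]
where $u$ is the $D_1$--component of $[v,v']$. So $\dim\II(u,D_1)\leq1$, whence $u=0$ and $D_2$ is integrable. It follows that $\theta(v,e)=\ell(e)v$ for a linear form $\ell$.

Put $E_1=\ker\ell$, so that $\widehat D_1=\sn x\oplus E_1$. For $e$ in $E_1$ write $\partial_ve\equiv\mu(v)x$ modulo $E_1$. The same identity modulo $\widehat D_1$ gives $\mu(v')v=\mu(v)v'$, so $\mu=0$. By symmetry we get coordinates $a,b$ and a splitting $T_x=\sn x\oplus E_1(a)\oplus E_2(b)$.

Write $dx=\omega x+\omega_1+\omega_2$ accordingly, and differentiate. The mixed components show that $d\omega(D_1,D_2)=0$. The component along $D_1$ shows that $d\omega(\partial_{a_1},\partial_{a_2})x$ lies in $E_1+\partial_{a_1}E_1+\partial_{a_2}E_1$. This space has dimension at most $6$ and does not depend on $b$. If it contained $x$, it would contain the first and second $b$--derivatives of $x$, and would have dimension at least $8$. So $d\omega$ vanishes on $D_1$, and likewise on $D_2$. Rescaling $x$ makes $\omega=0$. Then the mixed derivatives of $x$ lie in $E_1\cap E_2=0$, which proves the Claim.

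Locally $\Gamma$ is the critical locus of $h(g_1(a))+h(g_2(b))$, so it is a product of two curves. These form a conjugate net on $\Gamma$, so they are conics by Lemma \ref{lem:Q}(b). By Lemma \ref{lem:tan} and \S\ref{ss:conic}, each surface $b=b_0$ is a piece of a Veronese surface spanning a $\p^5$.

So, after a change of parameter, $g_1(a)+g_2(b_0)=\nu(a^2)/\alpha(a)$, where now $a\in A$, the map $\nu:S^2A\to V$ is linear and injective, and $\alpha$ is a function. Choose $b_1$ with $g_2(b_1)-g_2(b_0)\notin{\rm Im}\,\nu$. The surface $b=b_1$ also spans only a $\p^5$, which forces $\alpha$ to be a quadratic form. The same holds for $g_2$. Hence
\begin{equation}\label{eq:J}
x=\nu_1(a^2)/\alpha(a)-\nu_2(b^2)/\beta(b),
\end{equation}
with $\nu_i$ linear and $\alpha,\beta$ non--zero quadratic forms.

Thus the quadric $\alpha(a)+\beta(b)=0$ in $A\oplus A$ dominates the cone over $X$, via $\nu_1(a^2)+\nu_2(b^2)$. If it has rank $2$, so does one of its two hyperplanes, and $\widetilde X$ is a projection of $v_2(\p^4)$ by \S\ref{ss:prim}. Otherwise the quadric is normal, and the map lifts to the cone over $\widetilde X$. The lift is given by quadrics invariant under $(a,b)\mapsto(\pm a,\pm b)$, that is, by linear forms in $(a^2,b^2)$.
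\end{proof}

\subsection{}
We turn to type (R). For $\la\in A^*$ put $A_\la=\ker\la$. The \emph{degree} of a rational map from a plane to a Grassmannian is the Pl\"ucker degree of its restriction to a general line.

\begin{proposition}\label{prop:R}
In type (R), $\widetilde X\subset\p(V)=\p^r$ is swept out by planes $\p(F_p)$ depending rationally on $p\in\p(A)$, with the following properties.
\begin{itemize}
\item[(1)] For general $\la$, the $F_p$ with $p\in A_\la$ span a space $\Lambda_\la$ of dimension $7$.
\item[(2)] The spaces $G_\la=\Lambda_\la^\perp$ span $V^*$.
\item[(3)] Two general planes $\p(F_p)$ are disjoint.
\item[(4)] The maps $F$ and $G$ have degree at most $5$.
\end{itemize}
If $r=9$, the same holds with $F$ and $G$ exchanged.
\end{proposition}

\begin{proof}
We first work with $X\subset\p^9$. The unique base line $\p(D)$ of $M_x$ meets $\p(t_x\Gamma)$ in the asymptotic direction of $\Gamma$, which is that of its ruling. This direction varies with $h$, because the lines $\p(t_x\Gamma)$ have no common point. So $X$ contains a plane $\p(F_x)$ with direction $D$, and it is the only plane through $x$.

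Let $t'=t_x/D$ be the tangent space to the family of planes, and consider the derivative $F_x\otimes t'\to V/F_x$. It maps $x\otimes t'$ onto $T_x/F_x$, and it induces $\II$ on $D\otimes t'$. The latter has rank at least $3$, since $S^2(D^\perp)\not\subset M_x$. So the derivative has kernel of dimension at most $1$, and
\begin{equation}\label{eq:inj}
\partial_u:F_x\to V/F_x\ \text{ is injective for general }u\in t'.
\end{equation}
This implies (3).

Write $L\subset B\cdot t^*$ as in Lemma \ref{lem:Q}, and let $lW_l$ be the ruling of $\Gamma$ through $x$. The image of $F_x$ in $H/\Pi$ lies in $N_{x'}$ for all general $x'$ on this ruling. As $l\notin W_l$, it lies in $\sn l\subset B$. Hence the threefold $\Delta$ swept out by the planes $\p(F_x)$, $x\in\Gamma$, lies in the $\p^6$ given by the preimage of $B$ in $H$.

Two general points $x',y'$ of $\Delta$ are general in $X$. The tangent spaces of $\Delta$ at them meet, necessarily at $z(x',y')$. This point is not in $F_{x'}$, by symmetry and (3). So $T_{x'}\Delta=F_{x'}+\sn{z(x',y')}$. Thus $\Delta$ is the leaf through $x'$ of a distribution depending only on $y'$, and exactly one $\Delta$ passes through two general points. Moreover $S(\Delta)=\p^6$.

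By (C) the $\Delta$ are the preimages $\Delta_\la$ of the lines under a map $X\dashrightarrow\p(A)$, which is constant on the planes. Let $\Lambda_\la$ be the span of $\Delta_\la$. The $\p(\Lambda_\la)$ sweep out $S$. Let $F_p$ be the intersection of the general $\Lambda_\la$ with $\la(p)=0$. The $\p(F_p)$ sweep out a variety which contains $X$ and has secant variety $S$. By Corollary \ref{cor:max} it is $X$. Since $(*)$ fails, the $\p(F_p)$ are our planes.

This proves (1), and (2) holds because $S$ is not a cone. By \S\ref{ss:prim}, (1)--(3) and \eqref{eq:inj} hold for $\widetilde X$ as well.

For (4) we use an osculation argument known for maps taking lines to plane curves (see \cite{Far,Tim}). Take affine coordinates at a general $p$ and a local frame $f_1,f_2,f_3$ of $F$. Let $\la$ be the line through $p$ with general direction $u$. The six vectors $f_i,\partial_uf_i$ are independent. Some $\partial_u^2f_j$ is independent of them, since otherwise their span would be constant along $\la$. The wedge product of these seven vectors represents $\Lambda_\la$ and has degree $5$ in $u$. So $\deg G\leq5$.

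For $X\subset\p^9$, the planes $\p(G_\la)$ sweep out $Y$, and the $G_\la$ with $\la(p)=0$ span $F_p^\perp$. As $L$ is of type (R), \eqref{eq:inj} holds for $G$ too. This gives the symmetry and $\deg F\leq5$. Finally, $\deg F$ is the same for $X$ and $\widetilde X$.
\end{proof}

\section{Second species: scrolls in planes}\label{sec:planes}

In this section $X\subset\p(V)=\p^r$ is a fourfold with the properties listed in Proposition \ref{prop:R}.

\begin{theorem}\label{thm:planes}
If $\deg F\leq4$, then $X$ is a projection of $v_2(\p^4)$ or of a hyperplane section of $\Seg(2,3)$. If $\deg F=5$, then $X$ is a projection of a hyperplane section of $J'$, or a section of $\Omega$ by a $\p^9$, or one of $Z_1,\dots,Z_5$.
\end{theorem}

\subsection{}
The $F_p$ define a saturated, hence locally free, subsheaf of $V\otimes\cO$ on $\p(A)$. Let $E$ be its dual. Then $V^*\subset H^0(E)$ generates $E$ off a finite set. In the same way the $G_\la$ give a bundle $E'$ on $\p(A^*)$, of rank $e=r-6$, with $V\subset H^0(E')$.

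The identity of $V$ is a section of $E\boxtimes E'$ vanishing on the divisor $\la(p)=0$. So it equals $\la(p)\Phi$, where
\[
\Phi=\sum_{i=1}^\rho w_i\otimes w_i'\in H^0(E(-1))\otimes H^0(E'(-1))
\]
and $\rho$ is minimal. Put $W^*=\sn{w_i}$ and $W=\sn{w_i'}$, and declare these bases to be dual. The space $W^*$ is spanned by the sections $h/\la$ with $h\in G_\la$. Also $V^*\subset A^*\cdot W^*$, so $W^*$ generates $E(-1)$ off a finite set. The same holds for $W$.

Let $R\subset A^*\otimes W^*$ and $R'\subset A\otimes W$ be the kernels of the multiplication maps to $H^0(E)$ and $H^0(E')$. Let $\sigma,\sigma'$ be their dimensions and $\nu$ the rank of the pairing between them. The tensor $\la(p)\Phi$ is the natural pairing on $R^\perp\times R'^\perp$. Therefore
\begin{equation}\label{eq:V}
V=R^\perp/(R^\perp\cap R'),\qquad e+7=3\rho-\sigma-\sigma'+\nu .
\end{equation}
Let $W_p\subset W$ be the dual of the fibre of $E(-1)$ at $p$. The $W_p$ span $W$, and $F_p$ is the image of $p\otimes W_p\subset R^\perp$.

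Put $d=c_1(E(-1))=\deg F-3$ and $d'=c_1(E'(-1))=\deg G-e$. Then $1\leq d\leq2$, the first inequality by (1), and $0\leq d'\leq5-e$.

\subsection{}
Let $d=1$. Then $p\mapsto W_p$ is a linear map onto a line or a plane of a Grassmannian. There are two possibilities.
\begin{itemize}
\item[(a)] $\rho={\rm rk}\,E+1$, and $W_p$ is defined by one bilinear equation in $(p,w)$. Then $\sigma=1$.
\item[(b)] $\rho={\rm rk}\,E+2$, $W=A\oplus W_0$ and $W_p=\sn p\oplus W_0$. Then $R=\Lambda^2A^*$ and $\sigma=3$.
\end{itemize}
In case (a), $X$ is a projection of a hyperplane section of $\Seg(2,3)$. In case (b) it is a projection of the variety of pairs $(p^2,p\otimes w)$, $w\in W_0$, hence of $v_2(\p^4)$. The same alternative holds for $E'$ if $d'=1$.

\subsection{}
From now on $d=2$. Let $\mathcal K$ be the kernel of $W^*\otimes\cO\to E(-1)$, so that $H^0(\mathcal K)=0$ and $H^0(\mathcal K(1))=R$. On a general line $\mathcal K$ has rank $\rho-3$, degree $-2$, and no summand of positive degree. Hence
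\begin{equation}\label{eq:sigma}
\sigma\leq2\rho-8,\qquad h^0(\mathcal K(2))\leq\sigma+3\rho-11.
\end{equation}
By \eqref{eq:V}, $\sigma'\geq\rho-e+1$. This excludes $d'=0$, where $\rho=e$ and $\sigma'=0$. It also excludes case (a) for $E'$.

In case (b) for $E'$ equality holds, so $\sigma=2\rho-8$ and $\nu=0$. If $e=3$, then $A\subset W=\C^5$ and $V=R^\perp/\Lambda^2A$ has codimension $2$ in $A\cdot W$. So $X\subset\Omega\cap\p^9$. A variety in $\Omega\cap\p^9$ has secant variety of dimension at most $8$ (see \S\ref{ss:conv}), so $X$ is a section of $\Omega$ by Corollary \ref{cor:max}. If $e=4$, then $\rho=6$, $\sigma=4$ and $\nu=0$.

If $d'=2$, then $e=3$ and $\sigma'\leq2\rho-8$. By \eqref{eq:V}, either $\rho\geq7$, or $\rho=6$, $\sigma=\sigma'=4$ and $\nu=0$.

\begin{lemma}
If $\rho=6$, then $X$ is a projection of a hyperplane section of $J'$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma} the map $A^*\otimes R\to H^0(\mathcal K(2))$ has a kernel, which lies in $\Lambda^2A^*\otimes W^*$. A non--zero element of it gives $u_1,u_2,u_3\in W^*$ with $p_iu_j=p_ju_i$. So $u_i=p_ig$ for some $g\in H^0(E(-2))$. Dually, we get a surjection $\pi:W\to A$ with $\pi(W_p)\subset\sn p$, and $R$ contains the corresponding $\Lambda^2A^*$.

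In the same way, or by (b) if $e=4$, there is an injection $j:A\to W$ such that $a\otimes jb-b\otimes ja\in R'$ for all $a,b$. Since $\nu=0$, the tensor $a\otimes\pi jb-b\otimes\pi ja$ is always symmetric. So $\pi j$ acts trivially on $\Lambda^2A$ as a derivation, whence $\pi j=0$.

Thus $W=A\oplus jA$ and $W_p\subset\sn p\oplus jA$. Modulo the above elements of $R'$, the tensor $p\otimes(tp+jb)$ becomes $(tp^2,pb)\in J'$. The fourth element of $R$ gives the hyperplane.
\end{proof}

\subsection{}
It remains to treat the case $r=9$, $d=d'=2$, $\rho\geq7$. On a general line $E(-1)$ has $5$ sections, so $h^0(E(-2))\geq2$. Hence $E(-1)$ has a subsheaf $\cO(1)^2$, or a subsheaf $\cO(i)$ with $i\geq2$. Adding general sections and comparing determinants, we see that $E(-1)$ is $\cO(1)^2\oplus\cO$ or $\cO(2)\oplus\cO^2$. The same is true of $E'(-1)$.

\begin{lemma}
If $E(-1)$ and $E'(-1)$ are both $\cO(1)^2\oplus\cO$, then $X=Z_2$.
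\end{lemma}

\begin{proof}
Here $\rho=7$, $\sigma=\sigma'=6$ and $\nu=1$. The pairing of $W^*$ with $W$ restricts on $(A^*)^2\times A^2$ to a block matrix $M=(M_{ij})$ of rank at least $5$, with $M_{ij}\in{\rm End}(A)$. The blocks of the pairing of $R=(\Lambda^2A^*)^2$ with $R'=(\Lambda^2A)^2$ are the derivations induced by the $M_{ij}$. Up to transposition these are ${\rm tr}(M_{ij})I-M_{ij}$. As $\nu=1$, they have the form $v_j\otimes u_i$ with $v_j\in A$, $u_i\in A^*$. So
\[
M_{ij}=\tfrac12u_i(v_j)I-v_j\otimes u_i .
\]
Both pairs $u_1,u_2$ and $v_1,v_2$ are independent, since otherwise ${\rm rk}\,M\leq3$. If the matrix $(u_i(v_j))$ is singular, we may take $v_j=e_j$, $u_1=e_1^*$, $u_2=e_3^*$, and then ${\rm rk}\,M=4$. So we may take $v_j=e_j$ and $u_i=e_i^*$.

Now $M$ is invertible, so the trivial summands split off orthogonally. Write $p=(p',z)$, $\la=(\la',\la_3)$, and let $(w,t)$, $(\eta,t')$ be fibre coordinates on $F$, $G$. Inverting $M$ and rescaling gives
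\[
\Phi=\Phi_0-3\la_3z\,\eta(w)+tt',\qquad \Phi_0=\la'(p')\eta(w)+2\la'(w)\eta(p').
\]
Hence
\[
\la(p)\Phi=\la'(p')\Phi_0-2\la_3z\,(\la'\wedge\eta)(p'\wedge w)-3\la_3^2z^2\eta(w)+tt'\la(p).
\]
The first term is a multiple of the pairing of $p'^2w\in S^3\C^2$ with $\la'^2\eta$. So $V^*$ is spanned by the coordinates of $Z_2$.
\end{proof}

\begin{lemma}\label{lem:O3}
If $E=\cO(3)\oplus\cO(1)^2$, then $X$ is $Z_1$, $Z_3$ or $Z_4$.
\end{lemma}

\begin{proof}
We have $V=(S^3A\oplus A^2)/N$ with $\dim N=6$, and $\Lambda_\la$ is the image of $S^3A_\la\oplus A_\la^2$. The latter spaces form a bundle on $\p(A^*)$ of rank $8$ with $c_1=-8$. Its map to $V\otimes\cO$ has kernel $\cO(-i)$, and the saturation of its image has $c_1=-5$. So $i\leq3$, and if $i=3$ the map drops rank along no curve.

Let $(\kappa,\eta_1,\eta_2)$ generate the kernel; its entries have degree $i$ in $\la$. By (3), $\kappa\neq0$. The $A_\la$ form the bundle $T_{\p^2}(-2)$. By the Euler sequence, $S^3(T_{\p^2}(-2))(i)$ has no sections for $i<3$, and has space of sections $S^3A^*$ for $i=3$. So $i=3$, and there is a cubic form $c$ on $A$ such that $\kappa(\la)\in S^3A$ is the form $\mu\mapsto c(\la\wedge\mu)$.

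Let $K\subset S^3A$ be the span of the $\kappa(\la)$. Let $K^\sharp$ be the span of the coefficients of $c(\la\wedge\mu)$, which are cubics in $\la$. Then $\dim K^\sharp=\dim K\leq6$.

A cubic which is not a union of lines has a smooth point which is not a flex. Rescaling coordinates at that point degenerates it to a conic plus a tangent line, say $x^2z+xy^2$. For this cubic $K^\sharp$ has the basis
\[
\la_1\la_2^2-\la_1^2\la_3,\ \la_1^2\la_2,\ \la_2^3,\ \la_1\la_2\la_3,\ \la_2^2\la_3,\ \la_1\la_3^2,\ \la_2\la_3^2,\ \la_3^3 .
\]
By semicontinuity $c$ is a union of lines. So we may take $c=x^3$, $xyz$, $x^3+y^3$ or $x^2y$.

\emph{The case $c=x^3$.} Here $\kappa=(\la_2e_3-\la_3e_2)^3$ and $K^\sharp=S^3\sn{\la_2,\la_3}$. The space $N\cap A^2$ has dimension at most $1$ and contains no non--zero pair of dependent vectors. Indeed, otherwise the image of $A^2$, or of a copy of $A$, would lie in every $\Lambda_\la$, against (2).

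So $\eta_j\equiv g\,a_j$ modulo $K^\sharp\otimes A$, where $a_1,a_2\in A$ are independent and $g$ is zero or a cubic outside $K^\sharp$. The equations $\la(\eta_j)=0$ show that $\la(a_j)g$ has degree at most $1$ in $\la_1$. It follows that
\[
\eta_j=g_0\,(\la_1a_j-\la(a_j)e_1)+g_j\,(\la_2e_3-\la_3e_2),
\]
with $a_j\in\sn{e_2,e_3}$ and with $g_0,g_1,g_2$ quadrics in $\la_2,\la_3$, possibly zero. The last term is the contraction of $\kappa$ with a quadric, and an automorphism of $E$ removes it.

Now apply to $(\kappa,\eta_1,\eta_2)$ the functionals on cubics which vanish on $\la_1g_0,\la_2g_0,\la_3g_0$. The resulting elements of $N$ show that the $\cO(3)$--components of all sections in $V^*$ vanish on a subscheme of length $2$ of the line $x=0$. The same then holds for the $\cO(2)$--components of the sections $h/\la$. So $\rho\leq4+2$, a contradiction.

\emph{The other cases.} Expanding $c(\la\wedge\mu)$ gives the following table.
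\[
\begin{array}{c|c|c|c}
c&K^\sharp&K^\perp\subset S^3A^*&\dim A\cdot K^\sharp\\ \hline
xyz&\la_i^2\la_j\ (i\neq j)&x^3,y^3,z^3,xyz&12\\
x^3+y^3&\la_1^3-\la_2^3,\ \la_1^2\la_3,\ \la_2^2\la_3,\ \la_i\la_3^2&x^3+y^3,x^2y,xy^2,xyz&12\\
x^2y&\la_1\la_2^2,\ \la_1\la_2\la_3,\ \la_2^2\la_3,\ \la_i\la_3^2&x^3,x^2y,x^2z,y^3&11
\end{array}
\]
So $\dim K=6$ and $N$ is the graph of a linear map $K\to A^2$. Therefore $X$ is parameterized by
\[
(t\phi;\ up+t\psi_1;\ vp+t\psi_2),
\]
where $\phi$ is a basis of $K^\perp$ and the $\psi_j$ are triples of cubics taken modulo $K^\perp$.

Each $\psi_j$ is subject to the condition that, on a general line $\la$, the cubic $\la(\psi_j)$ is the restriction of an element of $K^\perp$. This is the equation $\la(\eta_j)=0$ for $\eta_j\in K^\sharp\otimes A$. So its space of solutions has dimension $18-\dim A\cdot K^\sharp$, that is $6$, $6$, $7$. The solutions $gp$, with $g$ a quadric, are absorbed in $u$ and $v$. They form subspaces of dimension $6$, $5$, $5$.

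For $c=xyz$ we thus get $Z_1$. For $c=x^3+y^3$ the remaining solution is $(y^2z,x^2z,0)$. For $c=x^2y$ the remaining solutions are spanned by $\psi$ and $\psi'$. To check them, eliminate $z$ on the line $\la$: the condition is that $x^3$ and $y^3$ have equal coefficients in the first case, and that $xy^2$ does not occur in the second.

In both cases $K^\perp$ restricts to $\sn{x^3,x^2z}$ on a general line with $\la_3=0$. On such a line $\la(y^2z,x^2z,0)$ and $\la(\psi')$ are multiples of $x^2z$. So if $c=x^3+y^3$, or if $\psi_1,\psi_2\in\sn{\psi'}$, our bundle map has rank $6$ along $\la_3=0$, which we excluded.

Hence $c=x^2y$, and $\sn{\psi_1,\psi_2}$ is $\sn{\psi,\psi'}$ or $\sn{\psi+a\psi'}$. The first case is $Z_4$. The change of coordinates $z\mapsto z+by$ preserves $K^\perp$ and, modulo trivial solutions, turns $\psi+a\psi'$ into $\psi+(a+3b)\psi'$. So the second case is $Z_3$.
\end{proof}

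\subsection{}
Finally let $E'=\cO(3)\oplus\cO(1)^2$ and $E=\cO(2)^2\oplus\cO(1)$. By Lemma \ref{lem:O3} and symmetry, $X$ is obtained from $Z_1$, $Z_3$ or $Z_4$ by exchanging $F$ and $G$. Write $(\phi_1,\dots,\phi_4;P;P')$ for the coordinates of these three varieties.

For $Z_1$, the space $G_\la$ contains $\la(P)$ and $\la(P')$. For $Z_3$ it contains $\la(P')$ and $\la_1\phi_1+\la_2\phi_2+\la_3\phi_3$. In both cases we would have $\dim{\rm Hom}(E,\cO(1))\geq2$, which is false. For $Z_4$ the space $G_\la$ is spanned by
\[
\la_1\phi_1+\la_2\phi_2+\la_3\phi_3,\quad \la_1^2\phi_2-\la_2^2\phi_4+\la_3\la(P'),\quad 2\la_1^2\phi_3+\la_3\la(P)+\la_2\la(P').
\]
So $X=Z_5$. This proves Theorem \ref{thm:planes}. \qed

\section{First species}\label{sec:first}

\begin{theorem}\label{thm:first}
If $m=1$, then $(*)$ holds, or $r=9$ and $\widetilde X=Z_0$.
\end{theorem}

\begin{proof}
In the reducible case $K_x$ is constant along $\Gamma_0$, by Lemma \ref{lem:basic}(iv). So $\Gamma_0$ moves in a $1$--dimensional family, two general members of which form a contact locus. Their spans sweep out a variety with secant variety $S$. By Corollary \ref{cor:max} this variety is $X$, so $\Gamma_0$ is a $3$--space.

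In the irreducible case \eqref{eq:mu} forces $(\mu_0,\mu_1,\mu_2,\mu_3)=(4,3,2,1)$. So $R_0=S^3A\cdot R_3$ with $\dim R_3=1$. Since $V$ has no base points on a general line, it is the complete system of cubics. Then $V(-2p)=p^2A$ and $X=Z_0$.

The normalization of $Z_0$ is $\p(A)\times\p(A)$. So the ambient space of $\widetilde X$ is $(S^2A\otimes A)/N$, with $N$ contained in $N_0=\ker(S^2A\otimes A\to S^3A)$. The threefold of $Z_0$ over a line $\la$ has secant variety $\p(S^2A_\la\cdot A)=\p^6$. By \S\ref{ss:prim} its lift to $\widetilde X$ also spans a $\p^6$. So $N$ contains the non--zero space $N_0\cap(S^2A_\la\otimes A)$ for general $\la$. These spaces span the irreducible ${\rm GL}(A)$--module $N_0$, whence $r=9$.
\end{proof}

\section{End of the proof and examples}\label{sec:end}

\subsection{}\label{ss:vertex}
Let $X\subset\p(V)$ be a defective fourfold. Let $\p(W)$ be the vertex of $S(X)$, let $w=\dim W$, and let $Z$ be the projection of $X$ from it. Then $Z$ is primitive and $s(Z)+w=s(X)\leq8$.

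If $w>0$, then (A) and Proposition \ref{prop:low} give (i). If $w=0$ and $s(X)\leq7$, Proposition \ref{prop:low} gives (ii). Otherwise the results of \S\S\ref{sec:scrolls}--\ref{sec:first} give one of (iii)--(viii).

\subsection{}\label{ss:conv}
We prove the converse. In case (i), $S(X)$ lies in the cone over $S(Z)$, which is a proper subvariety of dimension at most $8$. Case (ii) is classical. In the other cases we must show that $s(X)\leq8$.

We have $s(v_2(\p^4))=8$. In (iv), $s(X)\leq3+4+1$. In (v) two rulings span at most a $\p^6$. The secant varieties of $\Seg(2,3)$, $J$ and $J'$ have dimension at most $9$; for $J'$ note that it lies in the union of the spaces $\p(S^2A_\la\oplus A_\la A)$. This settles (vi).

The variety $S(\Omega)$ lies in the union of the $8$--spaces $\p(A_\la\cdot\C^5)$, whose annihilators are pairwise disjoint planes. The annihilator of a $\p^9$ is a line. It meets at most a $1$--dimensional family of these planes and lies in at most one. So $\dim(S(\Omega)\cap\p^9)\leq8$, which settles (vii).

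In (viii) the planes over a general line of $\p(A)$ span at most a $\p^6$, by the computations in \S\S\ref{sec:planes}, \ref{sec:first}. So again $s(X)\leq 8$.

\subsection{}
Now let $X$ be smooth and defective. We use Zak's theorem on tangencies \cite{Zak}: a proper linear subspace of dimension $l$ is tangent to $X$ along a locus of dimension at most $l-4$.

Suppose $w>0$ in \S\ref{ss:vertex}. If $\dim Z=4$, then $X$ lies in the cone over $\Seg(2,2)$. Let $n'=\dim Z\leq3$. For general $y\in Z$ the space $L_y=W+T_yZ$ is tangent to $X$ along the closure $\Phi_y$ of the fibre over $y$. So $4-n'\leq w+n'-4$, whence $s(Z)\leq2n'$. Two cases remain.

If $Z=v_2(\p^2)$ and $w=4$, then $\Phi_y$ meets $\p(W)=\p^3$ in a curve. Infinitely many $L_y$ intersect only in $W$, so no point lies on infinitely many $\Phi_y$. Hence $\p(W)\subset X$. This is a Cartier divisor, so the projection is a morphism $X\to Z$, which maps $\p^3$ onto a surface. This is absurd.

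If $Z$ is a defective threefold and $w=2$, then $\Phi_y$ meets the line $\p(W)$. No point lies on all the $\Phi_y$, since $Z$ is not a cone. So $\p(W)\subset X$. The exceptional divisor of the blow--up along this line dominates $Z$, so $Z$ is swept out by planes. But the general projection of $Z$ to $\p^7$ has a conic through two general points. As in Lemma \ref{lem:tan}, its Hessians form a $4$--dimensional system of conics, which cannot have a base line.

Suppose now that $X$ is primitive with $s(X)=8$. Joins and $Z_0$ have degenerate Gauss map, and in (v) two divisors meet in a single point. So these cases are singular.

Consider type (J), and assume that $\alpha$, say, has rank at least $2$ in \eqref{eq:J}. Let $a_0$ be a smooth point of the conic $\alpha=0$. All the surfaces $b={\rm const}$ pass through $\nu_1(a_0^2)$. So the affine Zariski tangent space of $X$ there contains $\nu_1(a_0A\cap\ker\alpha)+\nu_2(\ker\beta)$, where $\alpha,\beta$ are viewed as linear forms on $S^2A$. The centre of projection is at most a point, so this space has dimension at least $2+5-1$, and $X$ is singular. Thus in type (J) a smooth $X$ is a projection of $v_2(\p^4)$.

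Consider type (R). Let $\mathcal P\to\mathcal B$ be the family of planes over the normalization of its parameter surface in the Grassmannian. The map $\mathcal P\to X$ is birational. The lines through a general point of $X$ form a $1$--dimensional family, so a line in a general plane has anticanonical degree $3$ on both $X$ and $\mathcal P$. An exceptional divisor would therefore be a union of planes of the family, and such a divisor is not contracted. As $X$ is smooth, $\mathcal P\cong X$.

If $\deg F=5$, then $\Delta_\la\subset\p^6$ is the projection from a point of a smooth quintic scroll in $\p^7$. The secants of this scroll fill $\p^7$, so the projection is not an embedding. Hence the line $\la$ is not embedded in $\mathcal B$. Then the $\p^5$ spanned by two rulings, possibly infinitely near, projects onto a plane, which is absurd. So $\deg F\leq4$.

By Theorems \ref{thm:top} and \ref{thm:planes}, $X$ is therefore a projection of $v_2(\p^4)$ or of a section of $\Seg(2,3)$, so an irreducible conic joins two general points. By \cite[Theorem 2.2]{IR}, a smooth linearly normal fourfold with this property is a Fano manifold of index at least $3$ whose Picard group is generated by the hyperplane class, or a Segre product, or one of the four varieties at the end of Theorem \ref{thm:main}. The first two kinds have $r\leq8$. This completes the proof of Theorem \ref{thm:main}. \qed

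\subsection{}
We end by comparing with the list in \cite[Theorem 0.1]{CCR}. Case numbers in the two examples refer to that list.

\begin{example}\label{ex:join}
Let $X\subset\p^{15}$ be the join of an irrational curve $C$ spanning a $\p^9$ and of $v_2(\p^2)$ in a complementary $\p^5$. Then $S(X)$ is the join of the two secant varieties. It has dimension $8$ and is not a cone. This excludes cases (i)--(iii) and, by \S\ref{ss:prim}, case (xviii). Since $C$ and $v_2(\p^2)$ contain no lines, $X$ is not a scroll in $3$--spaces, which excludes (v)--(vii). It is irrational, which excludes (xvii). In all the other cases $r\leq14$. So $X$ is defective and does not occur in that list. Its contact loci are pairs of quadric cones, each depending on both points of tangency, a possibility not considered in \cite[\S7]{CCR}.
\end{example}

\begin{example}\label{ex:xvii}
Let $X\subset\p^{10}$ be a general hyperplane section of $J$. Two conics, one on each Veronese surface, have a join which cuts on $X$ a quartic surface spanning a $\p^4$. These surfaces form a $4$--dimensional family. Two general ones meet in one point, and so do their spans. Thus $X$ realizes case (xvii).
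\end{example}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Two tangent directions $u,u'$ of a surface are \emph{conjugate} if $\II(u,u')=0$, and $u$ is \emph{asymptotic} if $\II(u,u)=0$.

\begin{lemma}\label{lem:Q}
Let $\dim t=4$ and let $\Sigma\subset\p(S^2t^*)$ be a variety of quadrics of rank at most $2$, whose span $L$ contains a non--degenerate quadric. Below, $B$ and $B'$ are $2$--dimensional subspaces of $t^*$.

{\rm (a)} If $\Sigma$ is a hypersurface of $\p(L)$, then $L\subset B\cdot B'$ with $t^*=B\oplus B'$.

{\rm (b)} If $\Sigma$ is a surface and $\dim L=5$, then $L$ restricts to a $2$--dimensional system on the vertex of a general member of $\Sigma$. Moreover $\Sigma$ is not developable and is of one of two types.
\begin{itemize}
\item[(J)] $t^*=B\oplus B'$, and $L$ is a hyperplane $\alpha+\beta=0$ of $S^2B\oplus S^2B'$, with $\alpha,\beta\neq0$. At a general point $\Sigma$ has no asymptotic direction and exactly one pair of conjugate directions. These are tangent to two families of smooth conics.
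\item[(R)] $L\subset B\cdot t^*$, $S^2B\not\subset L$, and $\p(B^\perp)$ is the only curve in the base locus of $L$. The surface $\Sigma$ is ruled by lines $lW_l$, with $l\in B$, $\dim W_l=2$ and $l\notin W_l$. The ruling is the only asymptotic direction.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $S(\Sigma)=\p(L)$, so two general members $x,y$ of $\Sigma$ have skew vertices. The quartic $\delta=\det|_L$ is singular along $\Sigma$, and the forms in $T_x\Sigma$ vanish on the vertex of $x$.

(a) Here $\Sigma$ is a quadric. Take coordinates with $x={\rm diag}(I,0)$ and $y={\rm diag}(0,I)$. Then $L=\sn{x,y}\oplus L_0$, where $L_0=T_x\Sigma\cap T_y\Sigma$ consists of matrices with zero diagonal blocks and off--diagonal block $P$. There is a quadratic form $\kappa\neq0$ on $L_0$ with $x+P+\kappa(P)y\in\Sigma$, that is, $P^TP=\kappa(P)I$. After an orthogonal change we may assume that $I\in L_0$. Then $P+P^T$ is scalar for all $P\in L_0$. So
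\[
L\subset\sn{u_1+iu_2,\,u_3+iu_4}\cdot\sn{u_1-iu_2,\,u_3-iu_4}.
\]

(b) The quartic $\delta$ has no linear factor, since the residual cubic would be singular along $\Sigma$ and would contain $S(\Sigma)$. As $\dim L=5$, the positive dimensional part of the base locus of $L$ is empty, a line or a plane conic. In the last case $L$ contains a hyperplane $l\cdot t^*$, which gives a linear factor of $\delta$. So there is at most one base line and no other base curve.

The restriction of $L$ to the vertex of $x$ has dimension at most $2$, and it contains the restriction of $y$, which is non--degenerate. If it had dimension $1$, the pairwise skew vertices would each contain two base points, which is impossible.

\emph{Suppose $\delta=Q^2$.} By (a), applied to $Q$, the general quadric on $Q=0$ has rank $3$. Since $d\delta$ vanishes there, its vertex is a base point of $L$. This vertex is not constant, so $L$ has a base line and $L\subset B\cdot t^*$. A member of $\Sigma$ then has a factor $l\in B$, which is not constant. Put $W_l=\{e:le\in L\}$. The locus of rank at most $2$ contains no hypersurface, so $\dim W_l=2$ for general $l$, and the lines $lW_l$ sweep out $\Sigma$.

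If $l\in W_l$ for general $l$, equivalently if $S^2B\subset L$, then $W_l=B$ and $\Sigma$ does not span $L$. So $l\notin W_l$. The tangent plane at $le$ reduces modulo $l$ to $\sn{l'e}$, where $B=\sn{l,l'}$, so it varies along the ruling. This is type (R).

\emph{Suppose $\delta$ is reduced and $\deg\Sigma=3$.} Then $\Sigma$ is ruled. A line of quadrics of rank at most $2$ lies in some $S^2N$ with $\dim N=2$, or has the form $lW$. Three general rulings are linearly dependent. This excludes the first kind, since the squares of three pairwise complementary spaces $N$ are independent.

So there is a non--trivial relation $l_1e_1+l_2e_2+l_3e_3=0$ with $e_i\in W_i$. If the $l_i$ are independent, it is a Koszul relation, and so $W_1$ meets $\sn{l_2,l_3}$ for general $l_2,l_3$. Then all the $l$ are proportional modulo $W_1$. So they span a $3$--dimensional space $E$ which contains every $W$, and $L\subset S^2E$, which is impossible. Hence the $l$ lie in some $B$ and $L\subset B\cdot t^*$. But then $\delta$ is a square, a contradiction.

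\emph{Suppose $\delta$ is reduced and $\deg\Sigma\geq4$.} An irreducible plane quartic has at most three singular points. So $\delta=Q_1Q_2$, and $\Sigma$ is the complete intersection of $Q_1$ and $Q_2$. Let $M$ be the symmetric matrix of linear forms given by $L$. Its adjugate vanishes on $\Sigma$, so it equals $Q_2P_1+Q_1P_2$, with $P_1,P_2$ symmetric matrices of linear forms. Then $MP_1=Q_1C$ and $MP_2=Q_2(I-C)$ for a constant matrix $C$.

Taking determinants gives $\det C=\det(I-C)=0$. Since $MP_1M$ is symmetric, $CM=MC^T$. So the generalized eigenspaces of $C^T$, of which there are at least two, are orthogonal for all forms in $L$. As $\delta$ has no linear factor, there are two of them, each of dimension $2$. Thus $L$ is a hyperplane $\alpha+\beta=0$ in $S^2B\oplus S^2B'$, and $\alpha,\beta\neq0$ for the same reason.

Now $\Sigma$ is parameterized by $a^2/\alpha(a^2)-b^2/\beta(b^2)$, with $a\in B$, $b\in B'$. The mixed derivative vanishes, while the first and second derivatives in $a$ and in $b$ span $\ker\alpha$ and $\ker\beta$. This is type (J).
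\end{proof}

\end{document}
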